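\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pat}{\operatorname{pat}}
\newcommand{\clemb}{\preceq_{\mathrm{cl}}}
\newcommand{\epi}{\le_{\mathrm{s}}}
\newcommand{\vor}{\vartriangleleft}
\newcommand{\cat}{{}^\frown}
\newcommand{\lray}[1]{({\leftarrow},#1)}
\newcommand{\rsum}{\sideset{}{^*}\sum}

\title{Continuous Fra{\"\i}ss{\'e} Conjecture for $\sigma$-Scattered Orderings}
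\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which classes of $\sigma$-scattered linear orderings, of
arbitrary cardinality, are better-quasi-ordered by continuous monotone
embeddability whenever their points are labeled from a better-quasi-ordering.
They are the classes in which no member contains a stationary set and only
finitely many cardinals occur as one-sided characters of points. The
embeddings can be chosen to have closed range, and in size at most $\kappa$
there are exactly $\kappa^+$ equivalence classes. This extends Laver's theorem
as well as the theorems on countable orderings of van Engelen, Miller and Steel
and of Beckmann, Goldstern and Preining. The method also gives a
characterization for monotone surjections, which answers a question of
Camerlo, Carroy and Marcone.
\end{abstract}

\section{Introduction}

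How much of Laver's theorem remains true if the embeddings have to be
continuous? Laver \cite{Laver} settled Fra{\"\i}ss{\'e}'s conjecture
\cite{Fraisse} by showing that the $\sigma$-scattered linear orderings, with
labels from any better-quasi-ordering, are better-quasi-ordered by
embeddability. Beckmann, Goldstern and Preining \cite{BGP} proved a continuous
version for labeled countable closed sets of reals, showed that these fall
into $\aleph_1$ equivalence classes, and deduced that the number of G\"odel
logics is countable. The strongest continuous version we know of is in fact
older: van Engelen, Miller and Steel \cite[Theorem 3.5]{EMS} treat all labeled
countable linear orderings. Beyond the countable case, Primavesi and Thompson
\cite{PT} built large antichains from linear continua, but these are not
$\sigma$-scattered.

Our main result, Theorem~\ref{thm:main}, answers the question for every class
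of $\sigma$-scattered orderings. There are two obstructions: a stationary set
inside some member, and infinitely many different one-sided characters of
points. Each yields an infinite antichain with only two labels. If neither is
present, the labeled members of the class are better-quasi-ordered, even by
monotone homeomorphisms onto \emph{closed} subspaces.

We allow generalized order topologies. Laver's theorem is then the case of the
discrete topology, and the theorem of van Engelen, Miller and Steel is the
countable case of the order topology. The count of equivalence classes extends
to all infinite cardinals (Corollary~\ref{cor:count}), and the
$\sigma$-discrete metrizable spaces turn out to be better-quasi-ordered by
closed embeddability (Corollary~\ref{cor:metric}). If a supercompact cardinal
is consistent, then it is consistent that no further class of ordered spaces
satisfies the conclusion (Corollary~\ref{cor:optimal}). In
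Section~\ref{sec:epi} we apply the method to epimorphisms.

The proof codes orderings by trees. This idea goes back to Laver, and was
developed in great generality by McKay \cite{McKay}. The nodes of our trees
are two-sided sums like those in \cite{BGP}, but of transfinite length. That
the trees are better-quasi-ordered is a case of K\v{r}\'{\i}\v{z}'s theorem on
structured trees \cite{Kriz}. Obtaining antichains from disjoint stationary
sets is a classical device; see for example \cite{PW}. The new ingredient is
Lemma~\ref{lem:decomposition}, which decomposes a $\sigma$-scattered ordering
using only cuts from a prescribed family. One choice of this family turns
embeddings of trees into closed embeddings, and another turns them into
epimorphisms.

\subsection{Basic concepts}

We work in ZFC. For better-quasi-orderings we use Simpson's presentation
\cite{Simpson} of the theory of Nash-Williams, from which two results are
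needed. Quasi-orderings may be proper classes.

\begin{definition}
Let $R$ be a quasi-ordering. It is a \emph{wqo} if for every sequence
$\langle r_n:n<\omega\rangle$ in $R$ there are $n<m$ with $r_n\le r_m$. An
\emph{array} in $R$ is a continuous map $f:[M]^\omega\to R$, where
$M\subseteq\omega$ is infinite and $R$ is discrete. It is \emph{bad} if
$f(N)\nleq f(N\setminus\{\min N\})$ for all $N\in[M]^\omega$. We call $R$ a
\emph{bqo} if it has no bad array. The \emph{classes} of $R$ are the
equivalence classes of the relation $r\le r'\le r$.
\end{definition}

Finite quasi-orderings are bqo, and every bqo is a wqo. In a wqo every upward
closed set is generated by a finite set, and the downward closed sets are
well-founded under inclusion.

Products are ordered coordinatewise. In a disjoint union $R_0\sqcup R_1$,
elements of different summands are incomparable. In the power set
$\mathcal P(R)$ we put $F\le G$ if each element of $F$ is below an element of
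$G$. In the class $R^{\On}$ of transfinite sequences we put $s\le s'$ if there
is a strictly increasing $\varphi:\dom s\to\dom s'$ with
$s(\alpha)\le s'(\varphi(\alpha))$ for all $\alpha$.

\begin{theorem}\label{thm:witness}
{\normalfont(\cite{NW65,NW68}; see \cite{Simpson})}
Let $f$ be a bad array on $[M]^\omega$ with values in $R_0\sqcup R_1$,
$R_0\times R_1$, $\mathcal P(R)$ or $R^{\On}$. Then there are an infinite
$M'\subseteq M$ and a bad array $g$ on $[M']^\omega$ such that, respectively,
\begin{enumerate}
\item $g$ is a restriction of $f$ with values in a single $R_i$,
\item $g(N)$ is the $i$-th coordinate of $f(N)$, for a fixed $i$ and all $N$,
\item $g(N)\in f(N)$ for all $N$,
\item $g(N)$ is a term of $f(N)$ for all $N$.
\end{enumerate}
In particular, these four operations take bqo's to bqo's.
\end{theorem}

\begin{theorem}\label{thm:minimal}
{\normalfont(Minimal bad arrays; see \cite{Simpson})}
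Let $R$ be a quasi-ordered set which is not a bqo, and let $\vor$ be a
transitive well-founded relation contained in $\le_R$. Then there is a bad
array $f:[M]^\omega\to R$ such that no bad array $g:[M']^\omega\to R$ with
$M'\subseteq M$ satisfies $g(N)\vor f(N)$ for all $N\in[M']^\omega$.
\end{theorem}

Simpson uses Borel arrays. Every Borel array has a continuous restriction, so
this makes no difference to either statement.

\begin{definition}
A linear ordering is \emph{scattered} if $\mathbb Q$ does not embed into it,
and \emph{$\sigma$-scattered} if it is a countable union of scattered
suborderings. A \emph{cut} of a linear ordering $X$ is an initial segment $C$,
possibly $\emptyset$ or $X$. It is a \emph{gap} if $C$ has no maximum and
$X\setminus C$ has no minimum, and a \emph{jump} if both exist.

A \emph{normal sequence of cuts} is a sequence
$\langle C_\alpha:\alpha<\lambda\rangle$, with $\lambda$ regular and
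uncountable, which is either strictly increasing with unions at limits, or
strictly decreasing with intersections at limits.
\end{definition}

\begin{definition}
An \emph{ordered space} (often called a generalized ordered space) is a
nonempty linear ordering with a topology that contains the order topology and
has a base of convex sets. It is $\sigma$-scattered if its ordering is.

The \emph{left character} $\chi^-(x)$ of a point $x$ is $0$ if
$[x,{\rightarrow})$ is open. Otherwise it is the cofinality of $\lray x$, which
is then an infinite regular cardinal. The \emph{right character} $\chi^+(x)$ is
defined symmetrically.

An ordered space $X$ \emph{contains a stationary set} if there is a continuous
map $S\to X$, strictly increasing or strictly decreasing, where $S$ is a
stationary subset of a regular uncountable cardinal with the subspace
topology.
\end{definition}

Linear orderings with the order topology or the discrete topology are ordered
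spaces, and so are their nonempty subspaces. Containing no stationary set
amounts to being hereditarily paracompact (see \cite{EL}), but we will not use
this.

If $\chi^-(x)\ne0$, then every convex neighborhood of $x$ contains a point
below $x$. So for $Y\subseteq\lray x$ we have
\begin{equation}\label{eq:closure}
x\in\overline Y\iff \chi^-(x)\neq0\text{ and $Y$ is cofinal in }\lray x,
\end{equation}
and symmetrically on the right.

\begin{definition}[labeled spaces]
Let $Q$ be a quasi-ordering. For a class $\sK$ of ordered spaces or of linear
orderings, $\sK(Q)$ is the class of all functions $A$ with $\dom A\in\sK$ and
values in $Q$.

As in \cite{BGP}, an \emph{smc-embedding} is a strictly increasing continuous
map, and $A\preceq B$ means that there is an smc-embedding
$h:\dom A\to\dom B$ with $A(x)\le_Q B(h(x))$ for all $x$. We write
$A\clemb B$ if $h$ can moreover be chosen to be a homeomorphism onto a closed
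subspace.
\end{definition}

The relation $\clemb$ is strictly finer than $\preceq$ already for countable
spaces without labels, as $\omega$ and $\omega+1$ show.

\section{$Q$-labeled $\sigma$-scattered ordered spaces}

\begin{definition}
A class $\sK$ of ordered spaces is \emph{tame} if its members are
$\sigma$-scattered, none of them contains a stationary set, and only finitely
many cardinals occur as $\chi^-(x)$ or $\chi^+(x)$ with $x\in X\in\sK$. A space
$X$ is tame if $\{X\}$ is.
\end{definition}

The class of all countable ordered spaces is tame. So is the class of all
$\sigma$-scattered orderings with the discrete topology.

\begin{theorem}\label{thm:main}
For a class $\sK$ of $\sigma$-scattered ordered spaces the following are
equivalent:
\begin{enumerate}
\item[(a)] $\sK$ is tame.
\item[(b)] $(\sK(Q),\clemb)$ is a bqo for every bqo $Q$.
\item[(c)] $(\sK(Q),\preceq)$ is a bqo for every bqo $Q$.
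\item[(d)] $(\sK(Q),\preceq)$ is a wqo for the two-element chain $Q=\{0<1\}$.
\item[(e)] There is no infinite antichain, with respect to smc-embeddability,
of subspaces of members of $\sK$.
\end{enumerate}
\end{theorem}

The main implication is from (a) to (b). We first decompose orderings into
trees, then show that the trees are bqo, and finally pass from embeddings of
trees back to embeddings of spaces.

\begin{notation}
A \emph{tree} is a nonempty set $T$ of finite sequences of pairs
$(\varepsilon,\alpha)$, with $\varepsilon\in\{-,+\}$ and $\alpha$ an ordinal,
which is closed under initial segments and has the following property. Writing
$t^\varepsilon_\alpha$ for $t\cat(\varepsilon,\alpha)$, the set
\[ \lambda^\varepsilon(t):=\{\alpha: t^\varepsilon_\alpha\in T\} \]
is an ordinal for all $t\in T$ and both signs $\varepsilon$. So each node has a
sequence of left children and a sequence of right children. We write
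$s\sqsubseteq t$ if $t$ extends $s$, and $s\wedge t$ for the longest common
initial segment. The root is $\emptyset$.

A map $e:T\to T'$ is a \emph{tree embedding} if for all $t$ and $\varepsilon$
there is a strictly increasing
$\varphi^\varepsilon_t:\lambda^\varepsilon(t)\to\lambda^\varepsilon(e(t))$
such that
\[ e(t^\varepsilon_\alpha)\sqsupseteq
   e(t)^\varepsilon_{\varphi^\varepsilon_t(\alpha)}
   \qquad\text{for all }\alpha<\lambda^\varepsilon(t). \]
Such a map need not preserve the root. It is injective and satisfies
$e(s\wedge t)=e(s)\wedge e(t)$.
\end{notation}

\begin{definition}
A family $\sA$ of cuts of a nonempty linear ordering $X$ is \emph{admissible}
if
\begin{enumerate}
\item[(A1)] $\emptyset,X\in\sA$, and for all $x<y$ there is $C\in\sA$ with
$x\in C$ and $y\notin C$;
\item[(A2)] for every normal sequence of cuts
$\langle C_\alpha:\alpha<\lambda\rangle$, the set $\{\alpha:C_\alpha\in\sA\}$
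contains a club.
\end{enumerate}
A \emph{piece} is a nonempty set $E\setminus D$ with $D,E\in\sA$. It
determines $D$ and $E$, which we call its \emph{lower} and \emph{upper cut}.

An \emph{$\sA$-decomposition} of $X$ is a tree $T$ together with pieces $I_t$,
$t\in T$, such that:
\begin{itemize}
\item $I_\emptyset=X$, and for every $t$
\begin{equation}\label{eq:sum}
I_t=\sum_{\alpha<\lambda^-(t)}I_{t^-_\alpha}\;+\;Z_t\;+\;
    \rsum_{\alpha<\lambda^+(t)}I_{t^+_\alpha},
\end{equation}
where $Z_t$ has at most one point and the starred sum runs from right to left;
\item each $\lambda^\varepsilon(t)$ is $0$, $1$ or an infinite regular cardinal;
\item each point of $X$ lies in $I_t$ for only finitely many $t$.
\end{itemize}
For $x\in X$ there is then a unique node $t(x)$ with $Z_{t(x)}=\{x\}$, and
$x\in I_t$ iff $t\sqsubseteq t(x)$.
\end{definition}

\begin{lemma}\label{lem:decomposition}
If $X$ is $\sigma$-scattered and $\sA$ is admissible, then $X$ has an
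$\sA$-decomposition.
\end{lemma}

\begin{proof}
We use a variant of the Hausdorff rank. Let $\sS_0=\{\emptyset\}$. For
$\alpha>0$ let $\sS_\alpha$ consist of the linear orderings $Y$ such that, for
every cut $C$ of $Y$, one of $C$ and $Y\setminus C$ is in
$\bigcup_{\beta<\alpha}\sS_\beta$. Let $\rk(Y)$ be the least $\alpha$ with
$Y\in\sS_\alpha$, if there is one. By induction each $\sS_\alpha$ is closed
under suborderings, so $\rk$ is monotone.

If $Y$ has no rank, then it has a cut neither side of which has a rank.
Applying this twice we get $Y=Y_0+Y_1+Y_2$, where no summand has a rank.
Choosing a point in $Y_1$ and repeating the process inside $Y_0$ and $Y_2$
produces a copy of $\mathbb Q$. So every scattered ordering has a rank.

\emph{Claim.} Let $I$ be a piece and let $Y\subseteq I$ be nonempty and
scattered. Then $I$ can be written in the form (\ref{eq:sum}), with lengths
$0$, $1$ or infinite regular, so that each summand $J$ of the two sums is a
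piece with $\rk(Y\cap J)<\rk(Y)$.

Let $D$ and $E$ be the lower and upper cut of $I$. Divide the cuts $C\in\sA$
with $D\subseteq C\subseteq E$ into two sets: $C\in\sA^-$ if
$\rk(Y\cap C)<\rk(Y)$, and $C\in\sA^+$ otherwise. Then $D\in\sA^-$,
$E\in\sA^+$, and every member of $\sA^-$ is contained in every member of
$\sA^+$. By the definition of the rank, $\rk(Y\setminus C)<\rk(Y)$ for all
$C\in\sA^+$. Put
\[ C^-=\bigcup\sA^-,\qquad C^+=\bigcap\sA^+,\qquad Z=C^+\setminus C^-. \]
No cut in $\sA$ separates two points of $Z$, so $|Z|\le1$ by (A1).

We now divide $C^-\setminus D$ into pieces. If $\sA^-$ has a largest element,
then $C^-\setminus D$ is empty or a single piece. Otherwise choose a strictly
increasing cofinal sequence $\langle C_\alpha:\alpha<\lambda\rangle$ in
$\sA^-$, with $\lambda$ infinite and regular and $C_0=D$. We may assume that it
has unions at limits. Indeed, if $\lambda>\omega$, replace each term of limit
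index by the union of the earlier terms, and use (A2) to pass to a club of
indices, together with $0$, on which the terms are in $\sA$. These terms lie
below members of $\sA^-$, hence in $\sA^-$. Now
$C^-\setminus D=\sum_{\alpha<\lambda}(C_{\alpha+1}\setminus C_\alpha)$.

In either case each piece $J$ used is contained in a member of $\sA^-$, so
$\rk(Y\cap J)<\rk(Y)$. Symmetrically, $E\setminus C^+$ is a reversed sum of
pieces, each disjoint from some member of $\sA^+$, and these satisfy the same
inequality. This proves the claim.

Write $X=\bigcup_{n<\omega}X_n$ with each $X_n$ scattered, and start with
$I_\emptyset=X$. Given $I_t$, let $n(t)$ be least with
$I_t\cap X_{n(t)}\neq\emptyset$, and obtain $Z_t$ and the children of $t$ by
applying the claim with $Y=I_t\cap X_{n(t)}$. Let $x\in X_m$. The nodes $t$
with $x\in I_t$ form a chain. Along it $n(t)$ is non-decreasing and at most
$m$, and $\rk(I_t\cap X_{n(t)})$ strictly decreases as long as $n(t)$ stays
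constant. So the chain is finite.
\end{proof}

\begin{lemma}\label{lem:induced}
Let $(T,I_t,Z_t)$ and $(T',I'_t,Z'_t)$ be decompositions of $X$ and $X'$, and
let $e:T\to T'$ be a tree embedding such that $Z'_{e(t)}\ne\emptyset$ whenever
$Z_t\neq\emptyset$. Define the \emph{induced map} $h:X\to X'$ by
$Z'_{e(t(x))}=\{h(x)\}$. Then $h$ is strictly increasing, and
\begin{equation}\label{eq:pieces}
h[I_t]\subseteq I'_{e(t)},\qquad
h[I_{t^\varepsilon_\alpha}]\subseteq
I'_{e(t)^\varepsilon_{\varphi^\varepsilon_t(\alpha)}}.
\end{equation}
\end{lemma}

\begin{proof}
The inclusions hold because $t\sqsubseteq t(x)$ implies
$e(t)\sqsubseteq e(t(x))$. They show that $h$ sends distinct summands of
$I_t$, including $Z_t$, into distinct summands of $I'_{e(t)}$ in the same
order. Points $x<y$ lie in distinct summands of $I_t$ for
$t=t(x)\wedge t(y)$, so $h(x)<h(y)$.
\end{proof}

\begin{lemma}\label{lem:clopen}
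If a $\sigma$-scattered ordered space $X$ contains no stationary set, then its
clopen cuts form an admissible family.
\end{lemma}

\begin{proof}
(A1) Jumps and gaps are clopen. So if no clopen cut separates $x<y$, then
$[x,y]$ is dense and complete. In a dense ordering, every nondegenerate closed
interval has a nondegenerate closed subinterval which misses a given scattered
set. If $X=\bigcup_nX_n$ with each $X_n$ scattered, we thus find nested closed
intervals $J_n\subseteq[x,y]$ with $J_n\cap X_n=\emptyset$. By completeness
they have a common point, which is absurd.

(A2) By symmetry it suffices to consider an increasing normal sequence
$\langle C_\alpha:\alpha<\lambda\rangle$. Let $S$ be the set of limit ordinals
$\delta<\lambda$ for which $C_\delta$ is not clopen. For $\delta\in S$ the cut
$C_\delta$ has no maximum, so it is open. Its complement is therefore not open,
and has a least point $x_\delta$ with $\chi^-(x_\delta)\neq0$. Since
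$x_\delta\in C_{\delta+1}\setminus C_\delta$, the map $\delta\mapsto x_\delta$
is strictly increasing. If $\delta\in S$ is a limit point of $S$, then the
$x_\beta$ with $\beta\in S\cap\delta$ are cofinal in
$C_\delta=\lray{x_\delta}$, and so converge to $x_\delta$. Thus the map is
continuous, and $S$ cannot be stationary.
\end{proof}

We turn to the trees. Theorem~\ref{thm:trees}(a) below is a case of
K\v{r}\'{\i}\v{z}'s theorem \cite{Kriz}. We include a proof because the count
in part (b) uses its intermediate steps. It follows the strategy of
Nash-Williams \cite{NW65}; see also \cite{Laver,Kuehn}.

\begin{definition}
Fix a bqo $P$. A \emph{$P$-tree} is a tree $T$ with a labeling $\ell:T\to P$.
We write $T\le T'$ if there is a tree embedding $e:T\to T'$ with
$\ell(t)\le\ell'(e(t))$ for all $t$. The \emph{cone} $T_t$ is the tree
$\{s:t\cat s\in T\}$ with the inherited labels. Clearly $T_t\le T$.

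For $U\subseteq T$ and $c\in T$ let $\theta(c)=*$ if $c\in U$, and
$\theta(c)=T_c$ otherwise. The \emph{pattern} of $t\in U$ is
\[ \pat_U(t)=\bigl(\ell(t),\
 \langle\theta(t^-_\alpha):\alpha<\lambda^-(t)\rangle,\
 \langle\theta(t^+_\alpha):\alpha<\lambda^+(t)\rangle\bigr). \]
Patterns are compared in $P\times R^{\On}\times R^{\On}$, where $R$ is the
disjoint union of $\{*\}$ and the class of $P$-trees.

The \emph{core} of $T$ is the set $U=\{t:T\le T_t\}$, and for this $U$ we put
$\Pi(T)=\{\pat_U(t):t\in U\}$. We write $T'\vor T$ if $T'=T_t$ for some $t$
outside the core of $T$. The relation $\vor$ is transitive and contained in
$\le$. We call $T$ \emph{founded} if no infinite $\vor$-descending sequence
starts at $T$.
\end{definition}

\begin{lemma}\label{lem:patterns}
Let $T$ and $T'$ be $P$-trees.
\begin{enumerate}
\item[(a)] Let $\emptyset\in U\subseteq T$ and $U'\subseteq T'$. Suppose that
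for all $t\in U$ and $u\in U'$ there is $v\in U'$ with $v\sqsupseteq u$ and
$\pat_U(t)\le\pat_{U'}(v)$. Then $T\le T'_u$ for all $u\in U'$.
\item[(b)] If $\Pi(T)\le\Pi(T')$, then $T\le T'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $U$ and $U'$, say that $v\in T'$ \emph{matches} $t\in U$ if
$\ell(t)\le\ell'(v)$ and there are strictly increasing maps
$\varphi^\varepsilon:\lambda^\varepsilon(t)\to\lambda^\varepsilon(v)$ such that
each child $c=t^\varepsilon_\alpha$ and its partner
$d=v^\varepsilon_{\varphi^\varepsilon(\alpha)}$ satisfy
\[ (c,d)\in U\times U'\qquad\text{or}\qquad T_c\le T'_d. \]
Suppose that for all $(t,u)\in U\times U'$ some $v\sqsupseteq u$ matches $t$.
We claim that $T\le T'_{u_0}$ for all $u_0\in U'$. The embedding $e$ is built
recursively, starting with the pair $(\emptyset,u_0)$. To treat a pair
$(t,u)\in U\times U'$, let $e(t)$ be a node extending $u$ which matches $t$.
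For each child $c$ of $t$ with partner $d$, either treat $(c,d)$ in the same
way, or define $e$ on all extensions of $c$ at once by an embedding of $T_c$
into $T'_d$. Every node receives its value after finitely many steps, and $e$
is as required.

Part (a) follows, since $\pat_U(t)\le\pat_{U'}(v)$ implies that $v$ matches $t$.

For (b) let $U$ and $U'$ be the cores, and let $(t,u)\in U\times U'$. Choose
$w\in U'$ with $\pat_U(t)\le\pat_{U'}(w)$, so that $w$ matches $t$. As $u$ is
in the core, there is an embedding $j$ of the $P$-tree $T'$ into itself whose
values all extend $u$. It assigns to the children $d$ of $w$ children $d'$ of
$j(w)$, preserving signs and the strict order of indices, with
$T'_d\le T'_{d'}$. In particular $d\in U'$ implies $d'\in U'$. So $j(w)$
matches $t$, and the claim applies.
\end{proof}

\begin{lemma}\label{lem:sequences}
Let $\kappa$ be an infinite cardinal, $R$ a bqo with at most $\kappa$ classes,
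and $\gamma<\kappa^+$. Then the quasi-ordering $R^{\le\gamma}$ of sequences of
length at most $\gamma$ has at most $\kappa$ classes.
\end{lemma}

\begin{proof}
We use induction on $\gamma$; the case $\gamma=0$ is trivial. By the induction
hypothesis the wqo $R^{<\gamma}$ has at most $\kappa$ classes, hence at most
$\kappa$ downward closed sets. If $\gamma$ is a successor, the class of a
sequence of length $\gamma$ is determined by the classes of its last term and
of the remainder.

If $s$ has limit length $\gamma$, its class is determined by
$\{r\in R^{<\gamma}:r\le s\}$. To see this, suppose that all proper initial
segments of $s$ embed into $s'$. Let $\varphi(\alpha)$ be the least index above
all $\varphi(\beta)$, $\beta<\alpha$, with $s(\alpha)\le s'(\varphi(\alpha))$.
By induction $\varphi(\alpha)$ exists and is at most $\psi(\alpha)$ for every
embedding $\psi$ of $s\restriction(\alpha+1)$ into $s'$. So $s\le s'$.
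\end{proof}

\begin{theorem}\label{thm:trees}
Let $P$ be a bqo.
\begin{enumerate}
\item[(a)] The $P$-trees form a bqo.
\item[(b)] If $\kappa$ is infinite and $|P|\le\kappa$, then the $P$-trees of
size at most $\kappa$ fall into at most $\kappa^+$ classes.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We first show that the founded $P$-trees form a bqo. If not, apply
Theorem~\ref{thm:minimal} to the set consisting of the values of a bad array
and their $\vor$-predecessors, and let $f$ be the resulting minimal bad array.
By Lemma~\ref{lem:patterns}(b), $N\mapsto\Pi(f(N))$ is bad. Now apply
Theorem~\ref{thm:witness} four times. We obtain first a bad array of patterns,
then (as $P$ is a bqo) a bad array of sequences, then a bad array of their
terms, and finally (as a constant array is not bad) a bad array $g$ of terms
different from $*$. But then $g(N)\vor f(N)$ throughout its domain,
contradicting minimality.

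It remains to show that every $P$-tree is founded. Suppose that $T$ is not,
and let $U=\{t:T_t\text{ is not founded}\}$. The trees occurring in the
patterns $\pat_U(t)$ are founded, so $W=\{\pat_U(t):t\in U\}$ is a wqo by the
previous paragraph and Theorem~\ref{thm:witness}. For $t\in U$ let $W_t$ be the
downward closure in $W$ of $\{\pat_U(v):t\sqsubseteq v\in U\}$. Choose $t\in U$
with $W_t$ minimal. Then $W_u=W_t$ whenever $t\sqsubseteq u\in U$.
Lemma~\ref{lem:patterns}(a), with the tree $T_t$ and the set
$\{s:t\cat s\in U\}$ on both sides, gives $T_t\le T_u$ for all these $u$. Hence
all $\vor$-predecessors of $T_t$ are founded. So $T_t$ is founded,
contradicting $t\in U$.

(b) We have just seen that $\vor$ is well-founded. Let $\rho$ be its rank
function. For $\gamma,\beta<\kappa^+$ let $\sT_{\gamma,\beta}$ consist of the
$P$-trees $T$ with $\rho(T)<\beta$ and $\lambda^\pm(t)\le\gamma$ for all $t$. A
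tree of size at most $\kappa$ has at most $\kappa$ cones, so by induction its
rank is less than $\kappa^+$. It therefore lies in some $\sT_{\gamma,\beta}$.

We show by induction on $\beta$ that $\sT_{\gamma,\beta}$ has at most $\kappa$
classes. Only the successor step needs an argument. Put
$R=\sT_{\gamma,\beta}\sqcup\{*\}$. For $T\in\sT_{\gamma,\beta+1}$ we have
$\Pi(T)\subseteq P\times R^{\le\gamma}\times R^{\le\gamma}$. By
Lemma~\ref{lem:sequences} this wqo has at most $\kappa$ classes, and hence at
most $\kappa$ downward closed sets. By Lemma~\ref{lem:patterns}(b) the downward
closure of $\Pi(T)$ determines the class of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a)$\Rightarrow$(b). Let $\Lambda$ be the finite set of characters occurring
in $\sK$, quasi-ordered by equality. Then
\[ P=(Q\times\Lambda\times\Lambda)\sqcup\{\circ\} \]
is a bqo. Given $A\in\sK(Q)$, use Lemmas~\ref{lem:decomposition}
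and~\ref{lem:clopen} to choose a decomposition of $\dom A$ with respect to its
clopen cuts. Make it a $P$-tree $T(A)$ by putting
\[ \ell(t)=\begin{cases}
 (A(x),\chi^-(x),\chi^+(x)) & \text{if } Z_t=\{x\},\\
 \circ & \text{if } Z_t=\emptyset.
\end{cases} \]
By Theorem~\ref{thm:trees}(a) it suffices to prove
\begin{equation}\label{eq:reduction}
T(A)\le T(B)\quad\Longrightarrow\quad A\clemb B.
\end{equation}
Let $e$ witness $T(A)\le T(B)$, and put $X=\dom A$ and $X'=\dom B$. By the
choice of labels, $Z_t$ is nonempty iff $Z'_{e(t)}$ is. The induced map
$h:X\to X'$ of Lemma~\ref{lem:induced} is strictly increasing, satisfies
$A(x)\le B(h(x))$, and preserves both characters.

\emph{The map $h$ is a homeomorphism onto its range.} Let $x\in X$ with
$\chi^-(x)\neq0$, and let $t=t(x)$. The cut $\lray x$ is not clopen, so it is
neither the lower cut of $I_t$ nor the upper cut of a piece. Hence
$\lambda^-(t)$ is neither $0$ nor $1$. It is thus an infinite regular cardinal,
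and (\ref{eq:sum}) shows that it equals $\chi^-(x)$. The same holds for $h(x)$,
so
\[ \lambda^-(t)=\chi^-(x)=\chi^-(h(x))=\lambda^-(e(t)). \]
The strictly increasing map $\varphi^-_t$ is therefore cofinal. By
(\ref{eq:pieces}), $h$ maps $\lray x$ cofinally into $\lray{h(x)}$. The
symmetric statement holds when $\chi^+(x)\ne0$. As $h$ preserves characters,
(\ref{eq:closure}) now gives
$x\in\overline Y\iff h(x)\in\overline{h[Y]}$ for all $x\in X$ and
$Y\subseteq X$.

\emph{The range of $h$ is closed.} Let $y\in X'\setminus h[X]$, say
$Z'_v=\{y\}$. Then $v$ is not in the range of $e$. If $h(x_0)$ and $h(x_1)$ lay
in the pieces of two different children of $v$, we would have
\[ v=e(t(x_0))\wedge e(t(x_1))=e(t(x_0)\wedge t(x_1)). \]
So $h[X]$ meets the piece of at most one child of $v$. All pieces are clopen.
Removing that piece, if there is one, from $I'_v$ leaves a neighborhood of $y$
disjoint from $h[X]$. This proves (\ref{eq:reduction}).

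\medskip
(b)$\Rightarrow$(c)$\Rightarrow$(d) is immediate. For (d)$\Rightarrow$(e),
label each space by the characteristic function of the given subspace. An
embedding of labeled spaces restricts to an smc-embedding of the subspaces.

\medskip
(e)$\Rightarrow$(a). Suppose first that infinitely many characters occur. By
symmetry we may assume that there are $x_n\in X_n\in\sK$ whose left characters
$\lambda_n$ are distinct and nonzero. Choose a strictly increasing cofinal
sequence $\langle a^n_\alpha:\alpha<\lambda_n\rangle$ in $\lray{x_n}$, and let
\[ Y_n=\{a^n_{\alpha+1}:\alpha<\lambda_n\}\cup\{x_n\}. \]
The only non-isolated point of $Y_n$ is $x_n$. An smc-embedding $Y_n\to Y_m$
must send $x_n$ to $x_m$, and by (\ref{eq:closure}) it gives a strictly
increasing cofinal map $\lambda_n\to\lambda_m$. Both cardinals are regular, so
$n=m$. Thus the $Y_n$ form an antichain.

Next suppose that $S$ is stationary in $\lambda$ and that $f:S\to X\in\sK$ is
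continuous and, say, strictly increasing. Split $S$ into disjoint stationary
sets $S_n$, $n<\omega$, and let $Y_n=f[S_n]$. Let $h:Y_n\to Y_m$ be an
smc-embedding. Then $g=f^{-1}hf:S_n\to S_m$ is strictly increasing. Choose a
limit ordinal $\delta\in S_n$ such that $S_n\cap\delta$ has order type $\delta$
and $g[S_n\cap\delta]\subseteq\delta$; both conditions hold on a club. The
first gives $g(\delta)\ge\delta$. By the second and the continuity of $hf$, the
point $f(g(\delta))$ is in the closure of $f[S\cap\delta]$, so
$g(\delta)\le\delta$. Hence $\delta\in S_n\cap S_m$ and $n=m$. Again the $Y_n$
form an antichain.
\end{proof}

The next result extends the count in \cite{BGP}, which concerns countable
closed sets of reals.

\begin{corollary}\label{cor:count}
Let $\kappa$ be an infinite cardinal and $Q$ a bqo with $1\le|Q|\le\kappa$. The
$Q$-labeled tame spaces of size at most $\kappa$ fall into exactly $\kappa^+$
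classes, both for $\preceq$ and for $\clemb$.
\end{corollary}

\begin{proof}
The nonzero ordinals below $\kappa^+$, with the discrete topology and a
constant label, are pairwise inequivalent. For the upper bound, there are at
most $\kappa$ possible finite sets $\Lambda$ of characters, so we may fix one.
Each level of $T(A)$ corresponds to a family of disjoint nonempty subsets of
$\dom A$, so $|T(A)|\le\kappa$. Now apply (\ref{eq:reduction}) and
Theorem~\ref{thm:trees}(b).
\end{proof}

A space is \emph{$\sigma$-discrete} if it is a countable union of discrete
subspaces. Embeddability among such metrizable spaces was studied in
\cite{Gillam} for countable spaces and in \cite{PW} for uncountable ones.

\begin{corollary}\label{cor:metric}
Let $Q$ be a bqo.
\begin{enumerate}
\item[(a)] The $Q$-labeled metrizable $\sigma$-scattered ordered spaces form a
bqo under $\clemb$.
\item[(b)] The $Q$-labeled $\sigma$-discrete metrizable spaces form a bqo under
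closed topological embeddings $h$ satisfying $A(x)\le_Q B(h(x))$ for all $x$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) All characters are $0$ or $\omega$. If $f$ maps a stationary set
continuously into a metric space, then by the pressing down lemma there is, for
each $n\ge1$, a tail whose image has diameter at most $1/n$. So $f$ is
eventually constant. Hence the class is tame.

(b) Let $X$ be nonempty, metrizable and $\sigma$-discrete. Discrete subspaces
of $X$ are $F_\sigma$, so $X$ is a countable union of closed discrete sets. By
the countable sum theorem it has covering dimension $0$, and hence it is
homeomorphic to a subspace of $\mu^\omega$ for some discrete cardinal $\mu$
\cite[7.2.1 and 7.3.15]{Engelking}. The lexicographic ordering then makes $X$
an ordered space. If $D\subseteq X$ is discrete, then $D=\bigcup_nD_n$, where
$D_n$ is the set of $x\in D$ such that no other point of $D$ extends
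$x\restriction n$. Each $D_n$ is order isomorphic to a subset of the
well-ordering $\mu^n$. So $X$ is $\sigma$-scattered, and (a) applies.
\end{proof}

Finally we consider the hypothesis that the orderings are $\sigma$-scattered. A
non-$\sigma$-scattered ordering is \emph{minimal} if it embeds into all its
non-$\sigma$-scattered suborderings. Lamei Ramandi and Moore
\cite[Theorem 1.2]{LM} proved that if there is a supercompact cardinal, then in
some forcing extension there is no such ordering. They concluded that Laver's
theorem is consistently sharp, and their reasoning applies here too.

\begin{corollary}\label{cor:optimal}
Assume that there is no minimal non-$\sigma$-scattered linear ordering. Then
conditions {\normalfont(a)--(d)} of Theorem~\ref{thm:main} are equivalent for
every class $\sK$ of ordered spaces.
\end{corollary}

\begin{proof}
We need only show that (d) forces each $X\in\sK$ to be $\sigma$-scattered. By
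(d) the suborderings of $X$ form a wqo under plain embeddability. If any of
them were not $\sigma$-scattered, there would be a minimal such one.
\end{proof}

\section{Epimorphisms}\label{sec:epi}

Linear orderings can also be compared by \emph{epimorphisms}, that is,
non-decreasing surjections. For countable orderings this relation was studied
by Landraitis \cite{Landraitis} and by Camerlo, Carroy and Marcone \cite{CCM},
and it is a bqo. In \cite{CCM} it is also shown to be a bqo on the complete
$\sigma$-scattered orderings with endpoints. The same paper proves a labeled
version for countable scattered orderings, and leaves open whether that version
holds for all countable orderings.

We prove the analogue of Theorem~\ref{thm:main}, which contains these results
and settles the open case. Gaps now play the part that limit points played
before. As in \cite{CCM}, the epimorphisms are obtained by reversing
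embeddings that respect gaps. All orderings in this section are nonempty.

\begin{definition} (\cite{CCM})
For $Q$-labeled linear orderings we write $A\epi B$ if there are an epimorphism
$g:\dom B\to\dom A$ and a map $h:\dom A\to\dom B$ with $g(h(x))=x$ and
$A(x)\le_Q B(h(x))$ for all $x$. Such an $h$ is strictly increasing.
\end{definition}

\begin{definition}
The \emph{type} of a gap $C$ of $L$ is the pair consisting of the cofinality of
$C$ and the coinitiality of $L\setminus C$, where the empty set counts as $0$.
We say that $L$ has \emph{stationarily many gaps} if there is a normal sequence
of cuts $\langle C_\alpha:\alpha<\lambda\rangle$ such that
$\{\alpha:C_\alpha\text{ is a gap}\}$ is stationary.
\end{definition}

\begin{lemma}\label{lem:reverse}
A strictly increasing map $h:K\to L$ has a non-decreasing left inverse iff none
of the cuts $D_y=\{x\in K:h(x)\le y\}$, $y\in L$, is a gap of $K$.
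\end{lemma}

\begin{proof}
If $g$ is such an inverse, then $g(y)$ is an upper bound of $D_y$ and a lower
bound of $K\setminus D_y$, so $D_y$ is not a gap. Conversely, let
$g(y)=\max D_y$ if this exists, and $g(y)=\min(K\setminus D_y)$ otherwise. Then
$g(h(x))=x$. Let $y<y'$. If $D_y=D_{y'}$, then $g(y)=g(y')$. Otherwise
$g(y)\le x\le g(y')$ for any $x\in D_{y'}\setminus D_y$.
\end{proof}

\begin{theorem}\label{thm:epi}
For a class $\sK$ of $\sigma$-scattered linear orderings the following are
equivalent:
\begin{enumerate}
\item[(a)] No member of $\sK$ has stationarily many gaps, and only finitely
many types of gaps occur in members of $\sK$.
\item[(b)] $(\sK(Q),\epi)$ is a bqo for every bqo $Q$.
\item[(c)] $(\sK(Q),\epi)$ has no infinite antichain when $Q=\{0,1,2\}$ is
ordered by equality.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). For $L\in\sK$ let $\hat L=\omega+L+\omega^*$. This
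ordering has both endpoints, and its gaps are exactly the cuts $\omega+C$ with
$C$ a gap of $L$. So the types of gaps of the orderings $\hat L$ form a finite
set $\Theta$, which we order by equality. Every normal sequence of cuts of
$\hat L$ has a tail consisting of cuts of the form $\omega+C$, so $\hat L$ does
not have stationarily many gaps. Hence the cuts of $\hat L$ which are
\emph{not} gaps form an admissible family.

Let $\hat Q=Q\sqcup\{l\}\sqcup\{r\}$ and $P=\hat Q\sqcup\Theta\sqcup\{\circ\}$.
Extend $A:L\to Q$ to $\hat A:\hat L\to\hat Q$ by giving the label $l$ to the
points of $\omega$ and $r$ to those of $\omega^*$. By
Lemma~\ref{lem:decomposition}, choose a decomposition of $\hat L$ with respect
to the above family. If $Z_t=\emptyset$ and both $\lambda^\pm(t)$ are infinite,
then the cut between the two sums in (\ref{eq:sum}) is a gap of type
$(\lambda^-(t),\lambda^+(t))$. So we obtain a $P$-tree $T(A)$ by putting
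\[ \ell(t)=\begin{cases}
 \hat A(x) & \text{if } Z_t=\{x\},\\
 (\lambda^-(t),\lambda^+(t)) &
     \text{if $Z_t=\emptyset$ and both lengths are infinite},\\
 \circ & \text{otherwise.}
\end{cases} \]
By Theorem~\ref{thm:trees}(a) it suffices to show that $T(A)\le T(B)$ implies
$A\epi B$. Let $K=\dom A$ and $L=\dom B$, let $e$ witness $T(A)\le T(B)$, and
let $h:\hat K\to\hat L$ be the induced map. Then $\hat A(x)\le\hat B(h(x))$ for
all $x$. In particular $h$ maps $\omega$, $K$ and $\omega^*$ into $\omega$, $L$
and $\omega^*$, respectively. By Lemma~\ref{lem:reverse}, applied to
$h\restriction K$, it is enough to show that for $y\in L$ the cut
$D=\{x\in\hat K:h(x)\le y\}$ is not a gap of $\hat K$.

Suppose that it is. Say that $t$ \emph{straddles} $D$ if $I_t$ meets both $D$
and its complement. The root does, since $\hat K$ has endpoints. If $t$
straddles $D$, then $y\in I'_{e(t)}$, by (\ref{eq:pieces}) and the convexity of
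pieces. Since $e$ is injective and $y\in I'_v$ for only finitely many $v$, there
is a node $t$ which straddles $D$ while none of its children does.

Being a gap, $D$ is not the lower or upper cut of any piece. If some
$I_{t^-_\alpha}$ were disjoint from $D$, then $D$ would be the lower cut of the
first such piece. So all $I_{t^-_\alpha}$ are contained in $D$, and
symmetrically all $I_{t^+_\alpha}$ are disjoint from $D$. A point of $Z_t$
would be the maximum of $D$ or the minimum of its complement, so
$Z_t=\emptyset$. If $\lambda^-(t)$ were $0$ or $1$, then $D$ would be the lower
cut of $I_t$ or the upper cut of $I_{t^-_0}$. Thus $\lambda^-(t)$ is infinite,
and likewise $\lambda^+(t)$.

The labels now give $Z'_{e(t)}=\emptyset$ and
$\lambda^\pm(e(t))=\lambda^\pm(t)$. So $y$ lies in the piece of some child
$e(t)^\varepsilon_\alpha$, and there is $\beta$ with
$\varphi^\varepsilon_t(\beta)>\alpha$. Take $x\in I_{t^\varepsilon_\beta}$. If
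$\varepsilon$ is $-$, then $x\in D$ but $h(x)>y$. If $\varepsilon$ is $+$, then
$x\notin D$ but $h(x)<y$. Both contradict the definition of $D$.

\medskip
(b)$\Rightarrow$(c) is immediate.

\medskip
(c)$\Rightarrow$(a). If $g$ and $h$ witness $A\epi B$ and $C$ is a gap of
$\dom A$, then by Lemma~\ref{lem:reverse}
\begin{equation}\label{eq:tight}
\text{no point lies strictly between $h[C]$ and $h[\dom A\setminus C]$.}
\end{equation}
Suppose that $C_n$ is a gap of $L_n\in\sK$ for $n<\omega$, and that the types
of these gaps are distinct. Let $A_n$ be $0$ on $C_n$ and $1$ on
$L_n\setminus C_n$. If $A_n\epi A_m$, then by (\ref{eq:tight}) the map $h$
sends $C_n$ cofinally into $C_m$, and $L_n\setminus C_n$ coinitially into
$L_m\setminus C_m$. So $n=m$, and the $A_n$ form an antichain.

Next suppose that $L\in\sK$ has stationarily many gaps. By symmetry we may
assume that this is witnessed by an increasing normal sequence
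$\langle C_\alpha:\alpha<\lambda\rangle$. Choose disjoint stationary sets
$S_n$, $n<\omega$, of limit ordinals $\delta$ for which $C_\delta$ is a gap,
and choose points $a_\alpha\in C_{\alpha+2}\setminus C_{\alpha+1}$. Let $A_n$
be $2$ at all $a_\alpha$, $1$ on $C_{\delta+1}\setminus C_\delta$ for
$\delta\in S_n$, and $0$ elsewhere on $L$.

Let $g$ and $h$ witness $A_n\epi A_m$. Then $h(a_\alpha)=a_{\varphi(\alpha)}$
for a strictly increasing $\varphi:\lambda\to\lambda$. Choose $\delta\in S_n$
closed under $\varphi$. Then $h[C_\delta]$ is a cofinal subset of $C_\delta$,
and by (\ref{eq:tight}) the set $h[L\setminus C_\delta]$ is a coinitial subset
of $L\setminus C_\delta$. So for all sufficiently small $x\notin C_\delta$,
both $x$ and $h(x)$ lie in $C_{\delta+1}\setminus C_\delta$. Now
$A_m(h(x))=A_n(x)=1$ gives $\delta\in S_m$, so $n=m$. Again the $A_n$ form an
antichain.
\end{proof}

\begin{corollary}
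For every bqo $Q$, the $Q$-labeled countable linear orderings form a bqo under
$\epi$.
\end{corollary}

\begin{proof}
A countable ordering has no normal sequence of cuts, and the types of its gaps
lie in $\{0,\omega\}^2$.
\end{proof}

\section*{Questions and future work}

By Corollary~\ref{cor:optimal}, going beyond $\sigma$-scattered orderings calls
for additional axioms or for a restriction on the labelings.

Under the Proper Forcing Axiom the Aronszajn lines form a wqo under plain
embeddability \cite{MR}. Under the same axiom, do the labeled Aronszajn lines
with metrizable order topology form a bqo under $\preceq$?

In our decompositions every point appears at a finite level. If infinite
branches could carry points as well, with Borel labels, the trees would code
Borel subsets of $\mu^\omega$. For uncountable $\mu$, do these sets, with the
lexicographic ordering and the product topology, form a bqo under
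smc-embeddability?

\end{document}
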